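\documentclass[11pt]{article}
\usepackage{amssymb,amsmath}

\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Theorem}[Lemma]{Theorem}
\newtheorem{Proposition}[Lemma]{Proposition}
\newtheorem{Corollary}[Lemma]{Corollary}
\newtheorem{Remark}[Lemma]{Remark}
\newtheorem{Definition}[Lemma]{Definition}
\newtheorem{Assumption}[Lemma]{Assumption}
\numberwithin{equation}{section}
\newenvironment{proof}{\par\noindent Proof: }{\hfill$\Box$\par\medskip}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\KR}{K_{\RR}}
\newcommand{\KC}{K_{\CC}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\calM}{\mathcal{M}}
\newcommand{\calN}{\mathcal{N}}
\newcommand{\dual}[1]{\langle #1\rangle}
\newcommand{\bardual}[1]{\overline{\langle #1\rangle}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\rsp}{r_{\rm sp}}
\newcommand{\etasp}{\eta_{\rm sp}}

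\begin{document}
\title{Spectral gaps for complexified cones.\\ A short proof.}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Dubois and Rugh \cite{DR10} showed that an operator on a complex Banach space
has an explicit spectral gap if its 2 by 2 matrices of coefficients, taken
along generators of a real cone and of its dual, satisfy a uniform inequality.
We give a short, self-contained proof with the same hypotheses and the same
rate. Four row and column operations on a 4 by 4 matrix bound all cross-ratios
of the operator. Hopf's oscillation argument, carried out on a straight line
in the complex plane, then gives the gap. We also recover the projective
contraction theorem and the max-min principle for the leading eigenvalue.
\end{abstract}

\section{Introduction}

Rugh \cite{Rugh10} extended Birkhoff's theory of cone contractions
\cite{Bir57} to complex Banach spaces in order to produce spectral gaps.
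Here a bounded operator $A$ is said to have a spectral gap when
$AP=PA=\lambda P$ for some rank one projection $P$ and some $\lambda\neq0$
with $\etasp(A):=\rsp(A-\lambda P)/|\lambda|<1$.
Dubois \cite{Dub09} bounded $\etasp$ for a matrix in terms of its 2 by 2
submatrices. The main theorem of Dubois and Rugh \cite[Theorem 2.10]{DR10}
gives such a bound in Banach spaces.

Their proof, the only one we know of, has four stages. A projective metric is
described through unions of disks on the Riemann sphere. The diameter of the
image cone is estimated from the geometry of M\"obius maps. The contraction
principle of \cite{Dub09} turns this estimate into a Lipschitz constant.
Finally, the proofs of \cite[Theorems 3.6 and 3.7]{Rugh10} are adapted to pass
from the metric to the norm. Another proof of the contraction principle is in
\cite{DR11}, and later accounts of complex cones are in \cite{DL25,Hof26}.

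The proof below uses no projective metric and no M\"obius map. The only outside
result it needs is the separation theorem for closed convex cones. The key
observation is that the 2 by 2 hypothesis is unchanged when an
\emph{imaginary} multiple of one row or column is added to the other. This
takes us directly from the real cones to the complex ones and replaces the
first two stages. In place of the last two, we show that a nested sequence of
plane sets shrinks geometrically in \emph{Euclidean} diameter. Its limit point
is the value of the left eigenvector.

Several ingredients are borrowed. Lemma \ref{cones} goes back to
\cite{Rugh10} and \cite[Lemma 3.1]{Dub09}, and Lemma \ref{norm} is a standard
normality argument. Sets of ratios, and the chains of three steps responsible
for the exponent $9=3\times3$, come from \cite{Dub09}. Multilinearity is used
as in the treatment of integral kernels in \cite[Section 11]{DR10}.
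Contracting the oscillation of a ratio is Hopf's method \cite{Hopf63}, see
also \cite{EN95}. Related arguments for ratios of zero-free polynomials have
recently appeared in \cite{BGLW26,Wei26}. Everything we take from these
sources is proved here.

\section{Assumptions and results}

Let $X=X_\RR\oplus iX_\RR$ be a complexification of a real Banach space, so
that the maps $\Re,\Im:X\to X_\RR$ are bounded. Real functionals are extended
to $X$ by complex linearity. Let $\KR\neq\{0\}$ be a closed convex cone in
$X_\RR$ with $\KR\cap-\KR=\{0\}$, and let $\KR'$ be the cone of continuous
real functionals that are non-negative on it. By separation, $u\in X_\RR$ lies
in $\KR$ iff $\dual{m,u}\geq0$ for all $m\in\KR'$. In particular $\KR'$
separates points. The complexified cones are
\begin{align*}
\KC&=\{x\in X:\ \Re\dual{m,x}\bardual{\ell,x}\geq0\ \text{ for all }
      m,\ell\in\KR'\},\\
\KC'&=\{\mu\in X':\ \Re\dual{\mu,u}\bardual{\mu,v}\geq0\ \text{ for all }
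      u,v\in\KR\}.
\end{align*}
A star, as in $\KC^*$, means that the origin is removed.

\begin{Definition}\mbox{}
\begin{enumerate}
\item[{\rm A0.}] A set $\calE\subset\KR^*$ {\em generates} $\KR$ if its finite
combinations with positive coefficients are dense in $\KR$. A set
$\calM\subset(\KR')^*$ {\em generates} $\KR'$ if the same holds in the
weak-$*$ topology.
\item[{\rm A1.}] $\calE$ is {\em Archimedean} if each $u\in\KR^*$ satisfies
$u-te\in\KR$ for some $e\in\calE$ and $t>0$.
\item[{\rm A2.}] $\KR$ has {\em $\kappa$-bounded sectional aperture} if,
whenever $V\subset X_\RR$ is spanned by two vectors, some real functional
$\ell$ of norm one satisfies $\|u\|\leq\kappa\dual{\ell,u}$ on $\KR\cap V$.
\item[{\rm A3.}] $\KR$ is {\em reproducing} if, for some constant $g$, each
$x\in X_\RR$ is a difference $u-v$ with $u,v\in\KR$ and
$\|u\|+\|v\|\leq g\|x\|$.
\end{enumerate}
\end{Definition}

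Fix $\theta\in[0,1)$. For a complex matrix
$T=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)$ put
$S(T)=\Re(a\bar d+b\bar c)$, and let
\[
\Gamma(\theta)=\{T:\ S(T)>0,\ \ |\det T|\leq\theta\,S(T)\}.
\]
This set contains the class $\Gamma_+(\theta)$ of \cite{DR10}. We also set
\begin{equation}
\Lambda=\Big(\frac{1+\theta}{1-\theta}\Big)^{9},\qquad
\eta=\frac{\sqrt\Lambda-1}{\sqrt\Lambda+1}
    =\tanh\Big(\frac94\log\frac{1+\theta}{1-\theta}\Big)<1 .
\end{equation}
Thus $\eta$ is the rate $\eta_1(\theta)$ of \cite{DR10}. As usual $\eta^0=1$,
also when $\eta=0$.

\begin{Assumption}\label{setup}
$X_1$ and $X_2$ are spaces with cones as above, and $A:X_1\to X_2$ is bounded
and complex linear. The set $\calE_1$ generates $K_{\RR,1}$ and is
Archimedean, the set $\calM_2$ generates $K'_{\RR,2}$, and
\begin{equation}\label{hyp}
T(m,\ell;u,v):=
\begin{pmatrix}\dual{m,Au}&\dual{\ell,Au}\\ \dual{m,Av}&\dual{\ell,Av}
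\end{pmatrix}\in\Gamma(\theta)
\end{equation}
for all $m,\ell\in\calM_2$ and $u,v\in\calE_1$.
\end{Assumption}

Indices are dropped when the two spaces and their cones coincide. The main
theorem reads as follows.

\begin{Theorem}[{\cite[Theorem 2.10]{DR10}}]\label{gap}
Let $A\in L(X)$ satisfy Assumption \ref{setup}, with $\KR$ reproducing and of
$\kappa$-bounded sectional aperture. Then $A$ has a spectral gap with
$\etasp(A)\leq\eta$. There exist $h\in\KC$, $\nu\in\KC'$, $\lambda\neq0$ and
$C<\infty$ such that
\begin{equation}\label{conv}
\|\lambda^{-n}A^nx-h\dual{\nu,x}\|\leq C\,\eta^{n-1}\|x\|,
\qquad x\in X,\ n\geq1,
\end{equation}
and $\nu$ vanishes nowhere on $\KC^*$.
\end{Theorem}

Two companion results follow with little extra work. For $x,y\in\KC^*$ let
$\alpha(x,y)$ and $\beta(x,y)$ be the infimum and the supremum of
$|\dual{\mu,x}/\dual{\mu,y}|\in[0,\infty]$, taken over those $\mu\in\KC'$ that
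do not vanish at both vectors. The projective metric of \cite{Dub09,DR10} is
$d(x,y)=\log\big(\beta(x,y)/\alpha(x,y)\big)$.

\begin{Corollary}[{cf.\ \cite[Theorem 4.3]{DR10}}]\label{var}
In the situation of Theorem \ref{gap},
\[
\rsp(A)=\max_{x\in\KC^*}\alpha(Ax,x)=\min_{x\in\KC^*}\beta(Ax,x),
\]
and both extrema are attained at $h$.
\end{Corollary}

\begin{Theorem}[{\cite[Theorem 2.9]{DR10}}]\label{lip}
Under Assumption \ref{setup}, $A$ maps $K_{\CC,1}^*$ into $K_{\CC,2}^*$ and is
$\eta$-Lipschitz for the projective metrics $d_1$ and $d_2$ of these cones.
\end{Theorem}

Theorem \ref{lip} is proved last and plays no part in the proof of Theorem
\ref{gap}.

\begin{Remark}
The hypothesis (\ref{hyp}) enters only through Proposition \ref{cross}. Any
smaller constant in (\ref{crossineq}) therefore improves the rate in both
theorems. We do not rederive the finer diameter estimate mentioned in
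\cite[Remarks 2.12]{DR10}, nor the expressions for $\alpha$ and $\beta$ by
2 by 2 matrices in \cite[Section 4]{DR10}.
\end{Remark}

\section{Preliminaries}

\noindent\underline{Four points on a line:}

\begin{Lemma}\label{line}
If $a<s\leq t<b$ and $(t-a)(b-s)\leq\Lambda(s-a)(b-t)$, then
$t-s\leq\eta\,(b-a)$.
\end{Lemma}
\begin{proof}
Put $L=b-a$ and $r=t-s$. Since $4(s-a)(b-t)\leq(L-r)^2$,
\[
\Lambda\geq\frac{(t-a)(b-s)}{(s-a)(b-t)}=1+\frac{rL}{(s-a)(b-t)}
\geq1+\frac{4rL}{(L-r)^2}=\Big(\frac{L+r}{L-r}\Big)^2 .
\]
Solving for $r$ gives $r\leq\eta L$.
\end{proof}

\noindent\underline{2 by 2 matrices:}

\begin{Lemma}\label{shear}
Let $T=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)
\in\Gamma(\theta)$.
\begin{enumerate}
\item[(1)] $T$ stays in $\Gamma(\theta)$ when a purely imaginary multiple of
one row is added to the other row. The same holds for columns.
\item[(2)] No entry of $T$ vanishes, and $|ad/bc|\leq(1+\theta)/(1-\theta)$.
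\end{enumerate}
\end{Lemma}
\begin{proof}
(1) The determinant is unchanged. Adding $it(c,d)$ to $(a,b)$, with $t$ real,
changes $a\bar d+b\bar c$ by the imaginary number $it(c\bar d+d\bar c)$, so
$S$ is unchanged as well. The other cases follow because $S$ is invariant
under transposition and under exchange of the rows.

(2) We have $0<S(T)\leq|ad|+|bc|$. So $ad$ and $bc$ are not both zero, and
$\big||ad|-|bc|\big|\leq\theta\,(|ad|+|bc|)$. As $\theta<1$, both claims
follow.
\end{proof}

\noindent\underline{Complexified cones:}
Let $\calM$ generate $\KR'$. By linearity and weak-$*$ density, membership of
$\KR$ or of $\KC$ may be tested with functionals from $\calM$ alone. Write
$\calM^+$ for the set of non-empty finite combinations of elements of $\calM$
with strictly positive coefficients. Our test functionals will be
\[
\calN=\{m+it\ell:\ m,\ell\in\calM^+,\ t\in\RR\}\supset\calM .
\]
We shall use the following obvious fact about complex numbers:
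\begin{equation}\label{kill}
\Re a\bar b<0\quad\Longrightarrow\quad a+zb=0\ \text{ for some $z$ with }
\Re z>0 .
\end{equation}

\begin{Lemma}\label{cones}\mbox{}
\begin{enumerate}
\item[(1)] $\KC=\CC\,(\KR+i\KR)$ and $\KC'=\CC\,(\KR'+i\KR')$. Hence $\KC^*$
consists of the non-zero multiples of the vectors $u+itv$ with $u,v\in\KR^*$
and $t\in\RR$.
\item[(2)] If $x\in X$ and $\dual{\mu,x}\neq0$ for all $\mu\in\calN$, then
$x\in\KC^*$.
\item[(3)] If $\nu\in X'$ and $\dual{\nu,x}\neq0$ for all $x\in\KC^*$, then
$\nu\in\KC'$.
\end{enumerate}
\end{Lemma}
\begin{proof}
(1) A set of complex numbers satisfies $\Re a\bar b\geq0$ for all its pairs
iff it can be rotated into the closed first quadrant. Indeed, measured from
one non-zero member, the arguments of such a set lie in $[-\pi/2,\pi/2]$, and
then any two differ by at most $\pi/2$; the converse is clear. Apply this to
$\{\dual{m,x}:m\in\KR'\}$ and to $\{\dual{\mu,u}:u\in\KR\}$ to get the two
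equalities. For the last claim, note that $u-iv=-i(v+iu)$ and that multiples
of a real vector are covered by $t=0$.

(2) Clearly $x\neq0$. If $x\notin\KC$, then
$\Re\dual{m,x}\bardual{\ell,x}<0$ for some $m,\ell\in\calM$. By (\ref{kill}),
some $m+z\ell$ with $\Re z>0$ vanishes at $x$. But
$m+z\ell=(m+(\Re z)\ell)+i(\Im z)\ell\in\calN$.

(3) Likewise, if $\nu\notin\KC'$, then $\nu$ vanishes at some $u+zv$ with
$u,v\in\KR^*$ and $\Re z>0$. This vector is in $\KC^*$ by (1).
\end{proof}

\begin{Lemma}\label{norm}
Let $\KR$ have $\kappa$-bounded sectional aperture. There is a constant $C$
such that, if $x\in\KC$, $y\in X$ and $|\dual{m,y}|\leq|\dual{m,x}|$ for all
$m\in\calM$, then $\|y\|\leq C\|x\|$.
\end{Lemma}
\begin{proof}
After multiplying $x$ by a number of modulus one, $x=u+iv$ with $u,v\in\KR$.
Put $w=u+v$ and let $r$ be $\Re y$ or $\Im y$. Then
$|\dual{m,r}|\leq\dual{m,w}$ for all $m\in\calM$, so $w\pm r\in\KR$. With
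$\ell$ given by A2 for the span of $w$ and $r$,
\[
2\|r\|\leq\|w+r\|+\|w-r\|\leq2\kappa\dual{\ell,w}\leq2\kappa\|w\| .
\]
Since $\Re$ and $\Im$ are bounded, $\|w\|$ is at most a constant times
$\|x\|$.
\end{proof}

\section{Estimating the cross-ratios}

\begin{Proposition}\label{cross}
Under Assumption \ref{setup}, for all $x,y\in K_{\CC,1}^*$ and
$\mu,\mu'\in\calN_2$,
\begin{equation}\label{crossineq}
0<|\dual{\mu,Ax}\dual{\mu',Ay}|\leq\Lambda\,|\dual{\mu',Ax}\dual{\mu,Ay}| .
\end{equation}
In particular $Ax\in K_{\CC,2}^*$, by Lemma \ref{cones}(2).
\end{Proposition}
\begin{proof}
We first show that (\ref{hyp}) holds for all $m,\ell\in\calM_2^+$ and
$u,v\in K_{\RR,1}^*$. For $T=T(m,\ell;u,v)$, both $\det T$ and $S(T)$ are
$\RR$-linear in each of the four arguments and continuous in $(u,v)$. So the
inequalities $S(T)\geq0$ and $|\det T|\leq\theta S(T)$ pass from generators to
their positive combinations, and then to all $u,v\in K_{\RR,1}$. If
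$u,v\neq0$, use A1 to choose $e,f\in\calE_1$ and $s,t>0$ with $u-se$ and
$v-tf$ in $K_{\RR,1}$. Then $S(T)\geq st\,S(T(m,\ell;e,f))>0$, as required.

By Lemma \ref{cones}(1) and homogeneity we may now assume that
\[
x=u+isv,\quad y=u'+is'v',\quad \mu=m+it\ell,\quad \mu'=m'+it'\ell',
\]
with $u,v,u',v'\in K_{\RR,1}^*$, $m,\ell,m',\ell'\in\calM_2^+$ and
$s,s',t,t'\in\RR$. Consider the matrix
\[
\begin{pmatrix}
\dual{m,Au} &\dual{\ell,Au} &\dual{\ell',Au} &\dual{m',Au}\\
\dual{m,Av} &\dual{\ell,Av} &\dual{\ell',Av} &\dual{m',Av}\\
\dual{m,Av'}&\dual{\ell,Av'}&\dual{\ell',Av'}&\dual{m',Av'}\\
\dual{m,Au'}&\dual{\ell,Au'}&\dual{\ell',Au'}&\dual{m',Au'}
\end{pmatrix}.
\]
Call a 2 by 2 submatrix with adjacent rows and adjacent columns a
\emph{block}. There are nine blocks, and we have just shown that they all lie
in $\Gamma(\theta)$.

Add $is$ times row 2 to row 1, and $is'$ times row 3 to row 4. Then add $it$
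times column 2 to column 1, and $it'$ times column 3 to column 4. A block that
meets an outer row or column also meets its neighbour. So each operation
either leaves a given block alone or acts on it as in Lemma \ref{shear}(1),
and the nine blocks of the resulting matrix $(a_{jk})$ still lie in
$\Gamma(\theta)$.

The corners of $(a_{jk})$ are the four numbers in (\ref{crossineq}). By Lemma
\ref{shear}(2) no entry vanishes, and a telescoping product gives
\[
\left|\frac{\dual{\mu,Ax}\dual{\mu',Ay}}{\dual{\mu',Ax}\dual{\mu,Ay}}\right|
=\left|\frac{a_{11}a_{44}}{a_{14}a_{41}}\right|
=\prod_{j,k=1}^{3}\left|\frac{a_{j,k}\,a_{j+1,k+1}}{a_{j,k+1}\,a_{j+1,k}}\right|
\leq\Big(\frac{1+\theta}{1-\theta}\Big)^{9},
\]
which is (\ref{crossineq}).
\end{proof}

\section{Proof of Theorem \ref{gap} and Corollary \ref{var}}

Fix $e\in\calE$ and $m\in\calM$. The letter $C$ denotes various constants that
do not depend on $x$ or $n$. By Proposition \ref{cross}, $A^ne\in\KC^*$ and
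$\dual{\mu,A^ne}\neq0$ for all $n\geq1$ and $\mu\in\calN$. So for any $x\in X$
we may define
\[
E_n(x)=\left\{\frac{\dual{\mu,A^nx}}{\dual{\mu,A^ne}}:\ \mu\in\calN\right\}
\subset\CC,\qquad n\geq1 .
\]
When $x\in\KC^*$, (\ref{crossineq}) shows that every $z\in E_1(x)$ satisfies
\begin{equation}\label{Eone}
0<\Lambda^{-1}\left|\frac{\dual{m,Ax}}{\dual{m,Ae}}\right|\leq|z|
\leq\Lambda\left|\frac{\dual{m,Ax}}{\dual{m,Ae}}\right|\leq C\|x\| .
\end{equation}
Each ratio is linear in $x$. Applying A3 to $\Re x$ and $\Im x$, we get
$\sup|E_1(x)|\leq C\|x\|$ for all $x\in X$.

\medskip\noindent\underline{The sets shrink:}
We claim that, for all $x\in X$ and $n\geq1$,
\begin{equation}\label{shrink}
E_{n+1}(x)\subset E_n(x)\qquad\text{and}\qquad
\diam E_{n+1}(x)\leq\eta\,\diam E_n(x),
\end{equation}
where $\diam$ is the Euclidean diameter. If $z\notin E_n(x)$, then no
$\mu\in\calN$ vanishes at $A^n(x-ze)$, so
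\begin{equation}\label{outside}
A^n(x-ze)\in\KC^*
\end{equation}
by Lemma \ref{cones}(2). By Proposition \ref{cross}, no $\mu\in\calN$ then
vanishes at $A^{n+1}(x-ze)$. Thus $z\notin E_{n+1}(x)$, which proves the
inclusion. In particular all the sets are bounded.

Now let $t$ and $s$ be two points of $E_{n+1}(x)$, given by $\mu$ and $\mu'$
respectively. Replacing $x$ by $cx+c'e$, with $|c|=1$, moves all the sets by
the isometry $z\mapsto cz+c'$. So we may assume that $s$ and $t$ are real and
$s\leq t$. Take real numbers
\[
a<\inf\,(E_n(x)\cap\RR),\qquad b>\sup\,(E_n(x)\cap\RR).
\]
Then $a<s\leq t<b$. By (\ref{outside}) we may apply (\ref{crossineq}) to the
vectors $A^n(x-ae)$ and $A^n(x-be)$. After division by
$|\dual{\mu,A^{n+1}e}\dual{\mu',A^{n+1}e}|$ it reads
\[
(t-a)(b-s)\leq\Lambda\,(s-a)(b-t).
\]
Lemma \ref{line} gives $t-s\leq\eta(b-a)$. Letting $a$ and $b$ tend to the
infimum and the supremum, we obtain $t-s\leq\eta\diam E_n(x)$. This proves
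(\ref{shrink}).

\medskip\noindent\underline{The left eigenvector:}
The sets $E_n(x)$ are nested, with diameters at most $C\eta^{n-1}\|x\|$. Hence
\[
\dual{\nu,x}:=\lim_{n\to\infty}\frac{\dual{m,A^nx}}{\dual{m,A^ne}}
\]
exists and lies in the closure of each $E_n(x)$. So $\nu$ is a bounded linear
functional, $\dual{\nu,e}=1$, and
\begin{equation}\label{weak}
\big|\dual{\mu,A^nx}-\dual{\nu,x}\dual{\mu,A^ne}\big|
\leq C\eta^{n-1}\|x\|\,|\dual{\mu,A^ne}|,\qquad\mu\in\calN .
\end{equation}
By the lower bound in (\ref{Eone}), $\nu$ vanishes nowhere on $\KC^*$.
Therefore $\nu\in\KC'$ by Lemma \ref{cones}(3), and
$\lambda:=\dual{\nu,Ae}\neq0$. Moreover,
\[
\dual{\nu,Ax}=\lim_{n\to\infty}
\frac{\dual{m,A^{n+1}x}}{\dual{m,A^{n+1}e}}\cdot
\frac{\dual{m,A^{n+1}e}}{\dual{m,A^ne}}=\lambda\dual{\nu,x}.
\]

\medskip\noindent\underline{The right eigenvector:}
Put $h_n=\lambda^{-n}A^ne\in\KC$, so that $\dual{\nu,h_n}=1$ and
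$Ah_n=\lambda h_{n+1}$. Lemma \ref{norm} turns (\ref{weak}) into
\begin{equation}\label{strong}
\|\lambda^{-n}A^nx-h_n\dual{\nu,x}\|\leq C\eta^{n-1}\|x\|\,\|h_n\| .
\end{equation}
Taking $x=h_1$ gives $\|h_{n+1}-h_n\|\leq C\eta^{n-1}\|h_n\|$. Since
$\prod_n(1+C\eta^{n-1})<\infty$, the sequence $(h_n)$ is bounded. The same
inequality then shows that it has a limit $h$, with
$\|h_n-h\|\leq C\eta^{n-1}$. Together with (\ref{strong}) this proves
(\ref{conv}).

In the limit, $h\in\KC$, $\dual{\nu,h}=1$ and $Ah=\lambda h$. So
$Px=h\dual{\nu,x}$ is a rank one projection with $AP=PA=\lambda P$. As
$(A-\lambda P)^n=A^n-\lambda^nP$, (\ref{conv}) yields $\etasp(A)\leq\eta$.
Theorem \ref{gap} is proved.

\medskip
For Corollary \ref{var}, test with $\nu\in\KC'$. For every $x\in\KC^*$ we have
$\dual{\nu,Ax}/\dual{\nu,x}=\lambda$, so
$\alpha(Ax,x)\leq|\lambda|\leq\beta(Ax,x)$. Both are equalities at $x=h$, and
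$|\lambda|=\rsp(A)$. \hfill$\Box$

\section{The projective metric. Proof of Theorem \ref{lip}}

We repeat the proof of (\ref{shrink}) with an annulus in place of an interval.
The radial reduction to the real line is a variant of the one in \cite{DR11},
and the real inequality at the end is Birkhoff's \cite{Bir57}.

Let $x,y\in K_{\CC,1}^*$. By Proposition \ref{cross},
$Ax,Ay\in K_{\CC,2}^*$. Put
\[
E=\{\dual{\mu,Ax}/\dual{\mu,Ay}:\ \mu\in\calN_2\}.
\]
By Lemma \ref{cones}(1), $\CC\,\calN_2$ is a weak-$*$ dense subset of
$K'_{\CC,2}$. Hence
\[
d_2(Ax,Ay)=\log\frac{\sup|E|}{\inf|E|}\leq\log\Lambda .
\]
We may therefore assume that $d_1(x,y)<\infty$. Choose real numbers
$0<a<\alpha(x,y)$ and $b>\beta(x,y)$.

We claim that $x-py\in K_{\CC,1}^*$ whenever $|p|\leq a$ or $|p|\geq b$. This
vector is non-zero, since otherwise $\alpha(x,y)=\beta(x,y)=|p|$. Suppose that
\begin{equation}\label{neg}
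\Re\dual{m,x-py}\bardual{\ell,x-py}<0
\end{equation}
for some $m,\ell\in K'_{\RR,1}$. By (\ref{kill}), some
$\mu=m+z\ell\in K'_{\CC,1}$ with $\Re z>0$ satisfies
$\dual{\mu,x}=p\dual{\mu,y}$. As $|p|\notin[\alpha(x,y),\beta(x,y)]$, this
forces $\dual{\mu,x}=\dual{\mu,y}=0$. Then
$0\leq\Re\dual{m,x}\bardual{\ell,x}=-(\Re z)\,|\dual{\ell,x}|^2$, so
$\dual{\ell,x}=0$. In the same way $\dual{\ell,y}=0$. This contradicts
(\ref{neg}) and proves the claim.

By the claim and Proposition \ref{cross}, $E$ lies in the annulus $a<|z|<b$.
Take $z,w\in E$ with $s=|z|\leq t=|w|$, and put $p=az/s$ and $q=bw/t$.
Applying (\ref{crossineq}) to $x-py$ and $x-qy$ gives
\[
(t-a)(b-s)\leq|w-p|\,|z-q|\leq\Lambda\,|z-p|\,|w-q|=\Lambda\,(s-a)(b-t).
\]
So $\sigma=\frac{s-a}{b-s}$ and $\tau=\frac{t-a}{b-t}$ satisfy
$1\leq\tau/\sigma\leq\Lambda$. Since $s=\frac{a+\sigma b}{1+\sigma}$ and
$t=\frac{a+\tau b}{1+\tau}$,
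\[
\log\frac ts=\int_a^b\Big(\frac{\tau r}{a+\tau r}
-\frac{\sigma r}{a+\sigma r}\Big)\frac{dr}{r}\leq\eta\log\frac ba .
\]
Here we used Lemma \ref{line} for the four points
$0<\frac{\sigma r}{a+\sigma r}\leq\frac{\tau r}{a+\tau r}<1$, whose
cross-ratio is $\tau/\sigma$. Take the supremum over $z$ and $w$, and let
$a\to\alpha(x,y)$ and $b\to\beta(x,y)$. We obtain
$d_2(Ax,Ay)\leq\eta\,d_1(x,y)$. \hfill$\Box$

\end{document}
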